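\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[Collapsibility and cardinalities of path sets]
{Collapsibility and possible cardinalities of the path sets
in the quantum $K$-theoretic divisor axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{quantum $K$-theory, divisor axiom, quantum Bruhat graph,
Demazure product, collapsible complex \newline
Mathematics Subject Classification 2020:
Primary 14N35; Secondary 05E14, 05E45, 14M15, 20F55}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\vpi}{\varpi}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
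\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bR}{\mathbf{R}_{w,x,d}^{\lhd}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\qwt}{qwt}
\DeclareMathOperator{\ed}{end}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\QBG}{\mathrm{QBG}}
\newcommand{\Waf}{W_{\mathrm{af}}}
\newcommand{\edge}[1]{\xrightarrow{\ #1\ }}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\pair}[2]{\langle #1,\,#2 \rangle}
\newcommand{\qw}[2]{\qwt(#1 \Rightarrow #2)}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{idfn}[ithm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{abstract}
The correction term in the quantum $K$-theoretic divisor axiom is a signed sum
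over a set of paths in the quantum Bruhat graph. For a quasi-minuscule
fundamental weight, Takahashi proved that this set is a singleton or has
vanishing signed sum, and hence even cardinality. We strengthen this theorem,
extend it to all dominant weights, and prove its converse. The paths lying over
one quantum Lakshmibai-Seshadri path, if there are at least two, form the face
poset of a collapsible regular CW complex; we give an explicit sign-reversing
involution and an explicit test for the singleton case. Conversely, every even
number occurs as a cardinality in each of the types $B$, $C$, and $D$, and in
every possible degree along the divisor.
\end{abstract}

\maketitle

\section{Introduction.}
\label{sec:intro}

Fix a simply-connected simple complex algebraic group $G$, together with a
maximal torus $T$ and a Borel subgroup $B\supset T$. These data determine a
root system $\Delta\supset\Delta^{+}$ with simple roots $\alpha_j$,
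fundamental weights $\vpi_j$, and simple reflections $s_j$ ($j\in I$).
We write $W$ for the Weyl group, $\ell$ for the length function, $\rho$ for
the half sum of the positive roots, $Q^{\vee}$ for the coroot lattice, and
$Q^{\vee,+}$ for the monoid generated by the simple coroots.
The notation $\mu\le\mu'$ means $\mu'-\mu\in Q^{\vee,+}$.

The divisor axiom of Lenart, Naito, Sagaki, and Xu \cite[Theorem~3.2]{LNSX}
concerns the $T$-equivariant $K$-theoretic Gromov-Witten invariants of $G/B$.
In terms of the Schubert classes $\CO_x$ and the opposite Schubert classes
$\CO^w$, it reads
\begin{equation}\label{eq:axiom}
\langle\CO^{s_i},\CO^w,\CO_x\rangle_d
=\langle\CO^w,\CO_x\rangle_d
-\sum_{\bp\in\bR}(-1)^{\ell(\bp)}\be^{-\vpi_i+\wt(\eta_{\bp})}
\end{equation}
for $i\in I$, $w,x\in W$, and $d\in Q^{\vee,+}$; the finite set $\bR$ is
defined below. Call $\vpi_i$ quasi-minuscule if
$\pair{\vpi_i}{\beta^\vee}\le2$ for all $\beta\in\Delta^+$. For such weights,
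Kato and Sagaki \cite[Conjecture~3.5]{KS} conjectured that
\begin{equation}\label{eq:parity}
\#\bR\in\{1\}\sqcup2\BZ_{\ge0}.
\end{equation}
Takahashi \cite[Theorem~4.2]{T} proved this, and showed that
$\sum_{\bp\in\bR}(-1)^{\ell(\bp)}=0$ unless $\bR$ is a singleton.
In this paper we identify the structure behind this cancellation, with no
hypothesis on the weight, and we determine which cardinalities occur.
We need some definitions to state the results.

\begin{idfn}
For $u\in W$ and $\beta\in\Delta^+$, draw an arrow $u\edge{\beta}us_\beta$
whenever $\ell(us_\beta)-\ell(u)$ equals $1$ (a Bruhat edge) or
$1-2\pair{\rho}{\beta^\vee}$ (a quantum edge). The resulting labeled graph on
$W$ is the quantum Bruhat graph $\QBG(W)$.
\end{idfn}

A directed path $\bp$ has a length $\ell(\bp)$, an endpoint $\ed(\bp)$, and a
weight $\qwt(\bp)$, to which a quantum edge labeled $\beta$ contributes
$\beta^\vee$ and a Bruhat edge contributes $0$. All shortest paths from $u$ to
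$v$ have the same weight $\qw{u}{v}$.

Let $\lambda$ be any dominant weight. Its stabilizer is a parabolic subgroup
$W_J$, $J\subset I$, with positive roots $\Delta_J^+$. Choose a reflection
order $\lhd$ on $\Delta^+$ in which $\Delta_J^+$ comes first, and a common
multiple $N\ge2$ of the nonzero integers $\pair{\lambda}{\beta^\vee}$.
Consider the paths $\bp$ starting at $w$ and cut into consecutive, possibly
trivial, pieces $\bp_N,\dots,\bp_2$, such that the labels $\beta$ of $\bp_k$
increase with respect to $\lhd$ and satisfy
\begin{equation}\label{eq:int}
\tfrac{k-1}{N}\pair{\lambda}{\beta^\vee}\in\BZ_{>0}.
\end{equation}
We define $\bR$ to be the set of those $\bp=(\bp_N,\dots,\bp_2)$ for which
\begin{equation}\label{eq:R}
\ed(\bp)\in xW_J,\qquad
\qwt(\bp)+\qw{\ed(\bp)}{x}\le d,\qquad
\pair{\lambda}{d-\qwt(\bp)}=0.
\end{equation}
For $\lambda=\vpi_i$ this is the set in \eqref{eq:axiom}; we have omitted the
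trivial last piece $\bp_1$ used in \cite{LNSX}. Let $c_k\in W/W_J$ be the
coset in which $\bp_k$ starts, and let $c_1:=xW_J$. The sequence
$\eta_\bp:=(c_1,\dots,c_N)$ is the quantum Lakshmibai-Seshadri path attached
to $\bp$, and $\wt(\eta_\bp):=\frac1N\sum_kc_k\lambda$. We call
\[
\bR(\eta):=\{\bp\in\bR\mid\eta_\bp=\eta\}
\]
the fiber over $\eta$. If $\lambda=\vpi_i$ is quasi-minuscule, we take $N=2$.
Then $\bp$ is a single label-increasing path whose labels satisfy
$\pair{\vpi_i}{\beta^\vee}=2$, and \emph{the whole set $\bR$ is one fiber}.

\begin{ithm}[see Theorem~\ref{thm:main}]\label{ithm:main}
Let $\lambda$ be an arbitrary dominant weight. Every fiber $\bR(\eta)$ with at
least two elements is the face poset of a collapsible regular CW complex,
graded by $\ell(\bp)$. In particular,
\[
\sum_{\bp\in\bR(\eta)}q^{\ell(\bp)}\in(1+q)\,\BZ_{\ge0}[q].
\]
\end{ithm}

Face posets include the empty face. Takahashi's theorem is obtained by putting
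$q=\pm1$ in the quasi-minuscule case. For every other fundamental weight it is
necessary to pass to fibers (Remark~\ref{rem:fiber}). We also list the
vertices of the complex, which decides when a fiber is a singleton.

Our second result is the converse of \eqref{eq:parity}. In classical types,
$\bR$ is empty unless $\pair{\vpi_i}{d}$ is even, and in type $C$ it is empty
unless $\pair{\vpi_i}{d}=0$. In type $A$ it has at most one element.

\begin{ithm}[see Theorem~\ref{thm:even}]\label{ithm:even}
Fix one of the series $B$, $C$, $D$ and an even integer $c\ge0$, with $c=0$ for
the series $C$. As the rank and $i,w,x,d$ vary subject to
$\pair{\vpi_i}{d}=c$, the set of values of $\#\bR$ is exactly
$\{1\}\sqcup2\BZ_{\ge0}$. An even number $M\ge2$ occurs already in rank
$c+2\log_2M+O(1)$.
\end{ithm}

On the other hand, \eqref{eq:parity} can be sharpened in types $B$ and $C$
when $\pair{\vpi_i}{d}=0$ and the other coefficients of $d$ are large. There we
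prove a product formula, which shows that $p!$ divides $\#\bR$ whenever a
prime $p$ does (Theorem~\ref{thm:prod}).

The idea of lifting the paths to a fiber of the affine Demazure product, by
means of Schremmer's formulas \cite{Sch}, is due to Takahashi; we use it with
$N$ translations in place of two. Our involution is a restriction of the
matching of a Bruhat interval attached to a reflection order. This matching was
introduced by Rietsch and Williams \cite{RW}, and Bao and He \cite{BH}
described it explicitly and restricted it to subposets arising in total
positivity. The link between these two ingredients is
Proposition~\ref{prop:ideal}.

The paper is arranged as follows. Section~\ref{sec:cox} treats fibers of the
Demazure product in a Coxeter group. Section~\ref{sec:prelim} collects facts
on $\QBG(W)$ and the affine Weyl group. Section~\ref{sec:main} states the main
results and describes the endpoints of a fiber, and Section~\ref{sec:lift}
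proves Theorem~\ref{ithm:main}. Section~\ref{sec:park} studies a parking
problem, from which the results on classical types are deduced in
Section~\ref{sec:classical}.

\section{Fibers of the Demazure product in Coxeter groups.}
\label{sec:cox}

In this section $\CW$ is a Coxeter group of finite rank, with identity $e$,
Bruhat order $\le$, and covering relation $\lessdot$.

\subsection{Bruhat order and reflection orders.}

We use the following standard facts; see \cite[Chapter~2]{BB}. A coset of a
standard parabolic subgroup is convex in the Bruhat order, and multiplication
by its shortest element is a poset isomorphism from the subgroup onto the
coset. An interval of length two has two atoms. If $uh\le uh'$ and both
products are length-additive, then $h\le h'$, by repeated use of the lifting
property.

\begin{prop}[{\cite[Section~3]{BM}}]\label{prop:dem}
The set $\{u'h'\mid u'\le u,\ h'\le h\}$ has a greatest element $u\ast h$, the
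Demazure product, and $\ast$ is associative. We have $u\ast h=uh_1=u_1h$ for
some $h_1\le h$ and $u_1\le u$, both products being length-additive. If $uh$
is length-additive, then $u\ast h=uh$.
\end{prop}

Label each edge $h\lessdot h'$ of the Hasse diagram by the reflection
$h'h^{-1}$, and read chains from the bottom. Let $\prec$ be a reflection
order. Its reverse is also a reflection order.

\begin{prop}[{Dyer \cite[Section~4]{Dy}}]\label{prop:EL}
For $a<b$ there is exactly one saturated chain from $a$ to $b$ with increasing
labels, and it is the lexicographically first saturated chain. Its first label
is the smallest label of an edge of $[a,b]$ at $a$, and its last label is the
largest label of an edge of $[a,b]$ at $b$. The same holds for the labels
$h^{-1}h'$.
\end{prop}

\begin{lem}\label{lem:max}
Let $\CW_0$ be a standard parabolic subgroup whose reflections come first in
$\prec$, and use the labels $h^{-1}h'$. For $a\le b$, the increasing chain from
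$a$ to $b$ has no label in $\CW_0$ if and only if $a$ is maximal in
$a\CW_0\cap[e,b]$.
\end{lem}

\begin{proof}
Both conditions say that no atom of $[a,b]$ lies in $a\CW_0$: the first by
Proposition~\ref{prop:EL}, the second by the convexity of $a\CW_0$.
\end{proof}

\subsection{Collapsibility.}

Following \cite{T}, set
\[
\CE_u(f,g):=\{h\in\CW\mid h\le g,\ u\ast h=f\}.
\]
Let $\Inv(u)$ be the set of reflections $s_\beta$, with $\beta>0$, such that
$u\beta<0$. For a reflection $t$ and $h\in\CW$ with $h<th$, we have
\begin{equation}\label{eq:inv}
uth<uh\iff t\in\Inv(u).
\end{equation}
Indeed, if $t=s_\beta$ with $\beta>0$, then $h^{-1}\beta>0$ and
$uth=uh\,s_{h^{-1}\beta}$.

We fix a reflection order $\prec$ in which $\Inv(u)$ is a \emph{final} segment.
For example, order the positive roots by decreasing values of
$\hgt(u\beta)/\hgt(\beta)$, where $\hgt$ is the height, and break ties
lexicographically by the coordinates of $\beta/\hgt(\beta)$.

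\begin{prop}\label{prop:ideal}
Assume that $\CE:=\CE_u(f,g)$ is nonempty, and set $h_0:=u^{-1}f$. Then $\CE$
is a lower order ideal of $[h_0,g]$. An element $h\in[h_0,g]$ lies in $\CE$ if
and only if all labels of the increasing chain from $h_0$ to $h$ lie in
$\Inv(u)$.
\end{prop}

\begin{proof}
Let $h\in\CE$. By Proposition~\ref{prop:dem}, we have $h_0\le h$ and $uh_0$ is
length-additive, so $u\ast h_0=f$. As $\ast$ is monotone, $\CE$ is a lower
order ideal of $[h_0,g]$. If $h>h_0$ and $t$ is the first label of the
increasing chain, then $uth_0\le u\ast h=uh_0$. Hence $t\in\Inv(u)$ by
\eqref{eq:inv}, and the later labels lie in this final segment too.

Conversely, let $h\in[h_0,g]$ satisfy the condition on labels. By
Proposition~\ref{prop:EL}, every edge of $[h_0,h]$ at $h_0$ has its label in
$\Inv(u)$. Write $u\ast h=uh_1$ as in Proposition~\ref{prop:dem}. From
$uh_0\le uh_1$ we get $h_0\le h_1\le h$. Suppose that $h_0<h_1$. The
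increasing chain from $h_0$ to $h_1$ has its first label in $\Inv(u)$, and
hence also its last label $t$. Applying \eqref{eq:inv} to $th_1<h_1$, we obtain
$uh_1<uth_1\le u\ast h=uh_1$, which is absurd. Thus $h_1=h_0$ and $h\in\CE$.
\end{proof}

Assume that $h_0<g$. For $h\in[h_0,g]$, consider all edges of the Hasse diagram
of $[h_0,g]$ at $h$, upward and downward. Let $\CM(h)$ be the other end of the
one with the largest label. This is the matching of \cite{RW,BH}; we include
proofs of the properties that we need.

Recall that an elementary collapse of a regular CW complex deletes two
nonempty cells $\sigma,\tau$ such that $\tau$ is the only cell having $\sigma$
as a proper face. The complex is collapsible if such steps reduce it to a
vertex.

\begin{thm}\label{thm:cox}
If $\CE=\CE_u(f,g)$ has at least two elements, then $\CM$ restricts to an
involution of $\CE$ that changes the length by one. Moreover, $\CE$ is the face
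poset of a collapsible regular CW complex, in which $h$ has dimension
$\ell(h)-\ell(h_0)-1$.
\end{thm}

\begin{proof}
We first show that $\CM$ is an involution of $[h_0,g]$. Let $h'=\CM(h)$, and
let $t$ be the label of this edge. Assume that $h<h'$. The increasing chain
from $h_0$ to $h$, followed by this edge, is increasing. So $t$ is the largest
label of a downward edge at $h'$. If an edge $h'\lessdot h''\le g$ had a label
larger than $t$, then $h\lessdot h'\lessdot h''$ would be increasing, and the
other edge of $[h,h'']$ at $h$ would have a label larger than $t$. This
contradicts the choice of $t$, so $\CM(h')=h$.

Assume that $h'<h$, and apply Proposition~\ref{prop:EL} to the reverse order.
The edge $h'\lessdot h$ followed by the decreasing chain from $h$ to $g$ is
decreasing, so $t$ is the largest label of an upward edge at $h'$. If an edge
$h_0\le h''\lessdot h'$ had a larger label, then $h''\lessdot h'\lessdot h$
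would be decreasing, and the other edge of $[h'',h]$ at $h$ would have a label
larger than $t$. Again $\CM(h')=h$.

Let $\bt(h)$ be the label sequence of the increasing chain from $h_0$ to $h$.
If $h<\CM(h)$, then $\bt(\CM(h))$ is $\bt(h)$ with one label appended. For
$h\ne h_0$ the two sequences have the same first label, so
Proposition~\ref{prop:ideal} shows that $h\in\CE$ if and only if
$\CM(h)\in\CE$. Since $\#\CE\ge2$, some edge at $h_0$ has its label in
$\Inv(u)$; hence so does the edge with the largest label, and
$\CM(h_0)\in\CE$. Therefore $\CM$ preserves $\CE$.

By Bj\"orner's theorem (\cite{Bj}, \cite[Theorem~2.7.12]{BB}), the interval
$[h_0,g]$ is the face poset of a regular CW complex with the stated
dimensions. The ideal $\CE$ defines a subcomplex. Observe that
\begin{equation}\label{eq:lex}
h<\CM(h),\quad h_0\le h'\lessdot\CM(h),\quad h'\ne h
\quad\Longrightarrow\quad \bt(h)<_{\mathrm{lex}}\bt(h'),
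\end{equation}
because the lexicographically first chain from $h_0$ to $\CM(h)$ passes
through $h$. Delete the pairs $h<\CM(h)$ of $\CE$ in order of decreasing
$\ell(h)$, and for equal lengths in lexicographically increasing order of
$\bt(h)$. When the turn of $h$ comes, the remaining elements longer than $h$
are of the form $\CM(h')$ with $\ell(h')=\ell(h)$ and
$\bt(h')\ge_{\mathrm{lex}}\bt(h)$. By \eqref{eq:lex}, with $h$ and $h'$
exchanged, only $\CM(h)$ among them lies above $h$. Thus each deletion with
$h\ne h_0$ is an elementary collapse, and these leave the single vertex
$\CM(h_0)$.
\end{proof}

\section{Quantum Bruhat graphs and the affine Weyl group.}
\label{sec:prelim}

We return to the notation of Section~\ref{sec:intro}. For $\alpha\in\Delta$,
let $\chi(\alpha)$ be $1$ if $\alpha$ is positive and $0$ otherwise.

\subsection{Paths and parabolic cosets.}

By the definition of the edges, a path $\bp$ from $u$ to $v$ satisfies
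\begin{equation}\label{eq:len}
\ell(\bp)=\ell(v)-\ell(u)+2\pair{\rho}{\qwt(\bp)}.
\end{equation}

\begin{prop}\label{prop:QBG}
Let $u,v\in W$ and $c\in W/W_J$.
\begin{enumerate}
\item \textup{\cite[Theorem~7.3, Proposition~8.1]{LNSSS1}}
There is a unique label-increasing path from $u$ to $v$, and it is shortest.
Every path from $u$ to $v$ has weight at least $\qw uv$. In particular,
$\qw{\cdot}{\cdot}$ satisfies the triangle inequality.
\item \textup{\cite[Lemma~6.7]{LNSSS2}}
Let $0<a<1$ be rational. If all labels $\beta$ of some path from $u$ to $v$
satisfy $a\pair{\lambda}{\beta^\vee}\in\BZ$, then the same is true of every
shortest path from $u$ to $v$.
\item \textup{\cite[Theorem~7.1]{LNSSS1}, \cite[Proposition~2.25]{NOS}}
There is a unique element $\min(c,\le_u)\in c$ that lies, for each $y\in c$, on
a shortest path from $u$ to $y$. There is a unique element
$\max(c,\le_v^\ast)\in c$ that lies, for each $y\in c$, on a shortest path from
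$y$ to $v$.
\item \textup{\cite[Lemma~2.15]{KNS}}
The label-increasing path from $u$ to $v$ has no label in $\Delta_J^+$ if and
only if $u=\max(uW_J,\le_v^\ast)$.
\end{enumerate}
\end{prop}

Since $u\to us_j$ is always an edge, any two elements of one coset are joined
by a path with labels in $\Delta_J^+$.

\begin{lem}[{cf.\ \cite[Lemmas~3.4 and 3.5]{T}}]\label{lem:coset}
The number $\pair{\lambda}{\qw uv}$ depends only on $uW_J$ and $vW_J$. A path
$\bp$ with $\pair{\lambda}{\qwt(\bp)}=0$ that starts and ends in the same coset
stays in that coset.
\end{lem}

\begin{proof}
The first assertion follows from the preceding remark and the triangle
inequality. In the second, the quantum edges of $\bp$ have labels in
$\Delta_J^+$. Hence the cosets visited by $\bp$ increase weakly in the Bruhat
order on $W/W_J$, and so they are all equal.
\end{proof}

\subsection{Affine Weyl group.}

Let $\Waf=\{vt_\mu\mid v\in W,\ \mu\in Q^\vee\}$, acting on real affine roots
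by
\[
vt_\mu(\alpha+n\delta)=v\alpha+(n-\pair{\alpha}{\mu})\delta .
\]
The root $\alpha+n\delta$ is positive if and only if $n\ge1-\chi(\alpha)$, and
its reflection is $s_\alpha t_{n\alpha^\vee}$. The additional simple root is
$\alpha_0=\delta-\theta$, where $\theta$ is the highest root, so that
$s_0=s_\theta t_{-\theta^\vee}$. The next statement is deduced in \cite{T}
from the results of \cite{Sch}.

\begin{prop}[{\cite[Lemma~5.2, Propositions~5.6 and 5.7]{T}}]\label{prop:aff}
Let $v,v'\in W$, and let $\mu,\mu'\in Q^\vee$ be regular dominant.
\begin{enumerate}
\item $\ell(vt_\mu)=\ell(v)+2\pair{\rho}{\mu}$.
\item $vt_\mu\le v't_{\mu'}$ if and only if $\mu+\qw{v}{v'}\le\mu'$.
\item Let $\xi\in Q^\vee$ be dominant with stabilizer $W_J$, let $c\in W/W_J$,
and put $u=\max(c,\le_v^\ast)$. Then
$t_{c\xi}\ast(vt_\mu)=ut_{\xi+\mu-\qw uv}$.
\end{enumerate}
\end{prop}

By (1) and \eqref{eq:len}, the difference $\ell(v't_{\mu'})-\ell(vt_\mu)$ is
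the distance from $v$ to $v'$ in $\QBG(W)$ plus
$2\pair{\rho}{\mu'-\mu-\qw v{v'}}$. Together with (2), this gives the
following fact, which goes back to Lam and Shimozono \cite{LS}:
\begin{equation}\label{eq:cover}
vt_\mu\lessdot v't_{\mu'}\iff
\text{there is an edge $v\to v'$ of weight $\mu'-\mu$}.
\end{equation}

\section{Main results.}
\label{sec:main}

\subsection{Structure of the fibers.}

Let $\lambda$ be dominant, $w,x\in W$, and $d\in Q^{\vee,+}$. On a fiber
$\bR(\eta)$, $\eta=(c_1,\dots,c_N)$, define
\[
\bp\preceq\bq\iff\qwt(\bp)+\qw{\ed(\bp)}{\ed(\bq)}\le\qwt(\bq).
\]
Also, set
\begin{equation}\label{eq:up}
u_N:=w,\qquad u_{k-1}:=\min(c_{k-1},\le_{u_k})\quad(2\le k\le N),\qquad
\kappa:=\sum_{k=2}^N\qw{u_k}{u_{k-1}}.
\end{equation}

\begin{thm}\label{thm:main}
Let $\bR(\eta)$ be a nonempty fiber.
\begin{enumerate}
\item The relation $\preceq$ is a partial order with a least element
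$\bp_{\min}$. We have $\ed(\bp_{\min})=u_1$ and $\qwt(\bp_{\min})=\kappa$.
\item The atoms of $\bR(\eta)$ correspond bijectively, through their endpoints
$v$, to the edges $u_1\edge{\gamma}v$ of $\QBG(W)$ with $\gamma\in\Delta_J^+$
such that
\begin{equation}\label{eq:atom}
\kappa+\qw{u_1}{v}+\qw vx\le d,\qquad
\pair{\gamma}{\kappa}<\chi(u_1\gamma)-\chi(w\gamma).
\end{equation}
In particular, the fiber is a singleton if and only if there is no such edge.
\item If the fiber is not a singleton, then it is the face poset of a
collapsible regular CW complex, in which $\bp$ has dimension
$\ell(\bp)-\ell(\bp_{\min})-1$. It carries an involution that changes
$\ell(\bp)$ by one.
\item All elements of $\bR$ that are alone in their fibers have the same
endpoint, the same weight $\qwt$, and the same length.
\end{enumerate}
\end{thm}

Summing over the fibers gives a statement about the whole set.

\begin{cor}\label{cor:poly}
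If $m$ is the number of singleton fibers, then
\[
\sum_{\bp\in\bR}q^{\ell(\bp)}=mq^{\ell_0}+(1+q)H(q)
\]
for some $\ell_0\ge0$ and $H\in\BZ_{\ge0}[q]$.
\end{cor}

\begin{rem}\label{rem:fiber}
(1) Suppose that $\lambda=\vpi_i$ is not quasi-minuscule. Then
$\pair{\vpi_i}{\beta^\vee}=3$ for some $\beta\in\Delta^+$. Choose $w$ with
$w\beta$ simple, and take $x=ws_\beta$ and $d=0$. The set $\bR$ has two
elements, namely the edge $w\to x$ placed in $\bp_k$ with
$(k-1)/N\in\{1/3,2/3\}$. Its signed sum is $-2$. Thus the vanishing in
\cite[Theorem~4.2]{T} fails for the whole set.

(2) For a partial flag manifold, one imposes the inequality in \eqref{eq:R}
only on the coefficients indexed by a subset of $I$ containing
$I\setminus J$. This amounts to making the other coefficients of $d$ large, so
Theorem~\ref{thm:main} covers these sets as well.
\end{rem}

\subsection{Cardinalities in classical types.}

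Let $G$ be of type $B_n$, $C_n$, or $D_n$, with the usual orthonormal
coordinates, in which $\alpha_j=\eps_j-\eps_{j+1}$ for $j<n$. In this
subsection
\[
\lambda=\vpi_i=\eps_1+\dots+\eps_i,
\]
that is, $i\le n-1$, $i\le n$, or $i\le n-2$, respectively. The remaining
fundamental weights of classical type are minuscule, and for them $\bR$
contains at most the trivial path. Call an integer $c\ge0$ \emph{admissible} if
it is even and, in type $C$, equal to $0$. Let $b(j)$ be the sum of the binary
digits of $j$.

\begin{thm}\label{thm:even}
If $\bR\ne\emptyset$, then $\pair{\vpi_i}{d}$ is admissible. Conversely, let
$c\le i-3$ be admissible, and let $d=\eps_1+\dots+\eps_c$, so that
$\pair{\vpi_i}{d}=c$. For every $M\in\{1\}\sqcup2\BZ_{\ge0}$ with
$M\le2^{\lfloor(i-c-1)/2\rfloor}$, there exist $w,x\in W$ and $a\ge0$ such that
\begin{equation}\label{eq:binary}
\sum_{\bp\in\bR}q^{\ell(\bp)}=q^a\sum_{j=0}^{M-1}q^{b(j)}.
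\end{equation}
In particular, $\#\bR=M$.
\end{thm}

\begin{rem}
For $M=6$ the right-hand side is $q^a(1+3q+2q^2)$. So $\bR$ need not have a
greatest element, and it is not in general isomorphic to a Bruhat interval.
The rank must grow with $M$: the endpoints lie in $xW_J$ and agree with $w$ on
$\eps_{i+1},\dots,\eps_n$, whence $\#\bR\le i!$. We do not determine the exact
set of cardinalities for a fixed $i$.
\end{rem}

In types $B$ and $C$, we write elements of $W$ as signed permutations with
values in the ordered set $1<\dots<n<\bar n<\dots<\bar1$. Let $X$ and $Y$ be
$m$-element subsets of a totally ordered set, and let $y=(y_1,\dots,y_m)$ be an
ordering of $Y$. With $\min\emptyset=\infty$, we put
\begin{equation}\label{eq:mj}
\begin{split}
y_j^+&:=\min\{y_l\mid l>j,\ y_l>y_j\},\\
m_j(y,X)&:=\#\bigl(X\cap[y_j,y_j^+)\bigr)-\#\bigl(Y\cap(y_j,y_j^+)\bigr).
\end{split}
\end{equation}

\begin{thm}\label{thm:prod}
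Let $G$ be of type $B$ or $C$. Assume that $\pair{\vpi_i}{d}=0$, that
$\qw vx\le d$ for all $v\in xW_J$, and that $\bR\ne\emptyset$. Then
\[
\#\bR=\prod_{j=1}^im_j(y,X),\qquad
y=(w(1),\dots,w(i)),\quad X=\{x(1),\dots,x(i)\}.
\]
If a prime $p$ divides this number, then so does $p!$. Every positive integer
with this divisibility property arises in this way in type $B$.
\end{thm}

\subsection{Reduction to endpoints.}

Fix $\eta=(c_1,\dots,c_N)$ with $c_1=xW_J$. For $v\in W$ we define, as in
\cite{NOS,LNSX},
\begin{equation}\label{eq:down}
v_0:=v,\qquad v_k:=\max(c_k,\le^\ast_{v_{k-1}})\quad(1\le k\le N),\qquad
\zeta(v):=\sum_{k=1}^N\qw{v_k}{v_{k-1}}.
\end{equation}
Note that $v_1=v$ if $v\in xW_J$. Set
\[
\bE(\eta):=\{v\in W\mid v_N=w,\ \zeta(v)+\qw vx\le d\}.
\]

\begin{prop}\label{prop:end}
If $\bR(\eta)\ne\emptyset$, then $\ed\colon\bR(\eta)\to\bE(\eta)$ is a
bijection, and $\qwt(\bp)=\zeta(\ed(\bp))$.
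\end{prop}

\begin{proof}
Let $\bp\in\bR(\eta)$ and $v=\ed(\bp)$. By Proposition~\ref{prop:QBG}\,(4) and
induction on $k$, the piece $\bp_k$ is the label-increasing path from $v_k$ to
$v_{k-1}$. Hence $v$ determines $\bp$, we have $\qwt(\bp)=\zeta(v)$, and
$v\in\bE(\eta)$.

For surjectivity, fix $\bq\in\bR(\eta)$ and let $v\in\bE(\eta)$. For $k\ge2$,
let $\bp_k$ be the label-increasing path from $v_k$ to $v_{k-1}$. It has no
label in $\Delta_J^+$. Extending $\bq_k$ at both ends by edges with labels in
$\Delta_J^+$, we obtain another path from $v_k$ to $v_{k-1}$. So $\bp_k$
satisfies \eqref{eq:int}, by Proposition~\ref{prop:QBG}\,(2). Set
$\bp=(\bp_N,\dots,\bp_2)$. Lemma~\ref{lem:coset} gives
$\pair{\lambda}{\qwt(\bp)}=\pair{\lambda}{\qwt(\bq)}=\pair{\lambda}{d}$. Since
$v\in\bE(\eta)$,
\[
\qw{v_1}{v}+\qw vx\le d-\qwt(\bp),
\]
and therefore the left-hand side pairs to zero with $\lambda$. As $v_1$ and $x$
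lie in the same coset, Lemma~\ref{lem:coset} shows that $v\in xW_J$. Thus
$v=v_1=\ed(\bp)$ and $\bp\in\bR(\eta)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}.}
\label{sec:lift}

Choose a dominant $\xi\in Q^\vee$ with stabilizer $W_J$, and choose
$\nu\in Q^\vee$ with all $\pair{\alpha_j}{\nu}$ large. Set
\[
z_\eta:=t_{c_N\xi}\ast\dots\ast t_{c_1\xi},\qquad
\ti w:=wt_{N\xi+\nu},\qquad \ti x:=xt_{\nu+d}.
\]
Each element of $Q^\vee$ that has to be regular dominant below differs from
$\nu$ by an element of a finite set independent of $\nu$. There are finitely
many $\eta$, so one choice of $\nu$ serves for all of them. For $\mu$ in such a
finite set, $N$ applications of Proposition~\ref{prop:aff}\,(3) give
\begin{equation}\label{eq:iter}
z_\eta\ast(vt_{\nu+\mu})=v_N\,t_{N\xi+\nu+\mu-\zeta(v)}.
\end{equation}
The next proposition extends \cite[Proposition~6.2]{T}.

\begin{prop}\label{prop:lift}
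If $\bR(\eta)\ne\emptyset$, then $\Phi(\bp):=\ed(\bp)\,t_{\nu+\qwt(\bp)}$
defines an isomorphism from $(\bR(\eta),\preceq)$ onto the poset
$\CE_{z_\eta}(\ti w,\ti x)\subset\Waf$. Moreover,
$\ell(\Phi(\bp))=\ell(\bp)+\ell(wt_\nu)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:dem}, each element of $\CE_{z_\eta}(\ti w,\ti x)$
equals $a^{-1}\ti w=(a^{-1}wt_{N\xi})t_\nu$ for some $a\le z_\eta$. It is
therefore of the form $vt_{\nu+\mu}$, with $\mu$ in a finite set independent of
$\nu$. We enlarge this set to contain all $\zeta(v)$. By \eqref{eq:iter} and
Proposition~\ref{prop:aff}\,(2), an element of this form lies in
$\CE_{z_\eta}(\ti w,\ti x)$ if and only if
\[
v_N=w,\qquad\mu=\zeta(v),\qquad\mu+\qw vx\le d.
\]
Hence $\Phi$ is bijective by Proposition~\ref{prop:end}. The assertions about
order and length follow from Proposition~\ref{prop:aff}\,(1),\,(2) and
\eqref{eq:len}.
\end{proof}

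\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $z=z_\eta$ and $\CE=\CE_z(\ti w,\ti x)$.

(1) Put $h:=u_1t_{\nu+\kappa}$. We must show that $h$ is the least element of
$\CE$. Let $\bp\in\bR(\eta)$ and $v=\ed(\bp)$. The definition of $u_{k-1}$ and
the triangle inequality give
\begin{align*}
\qw{u_k}{u_{k-1}}+\qw{u_{k-1}}{v_{k-1}}&=\qw{u_k}{v_{k-1}}\\
&\le\qw{u_k}{v_k}+\qw{v_k}{v_{k-1}}.
\end{align*}
Summing over $2\le k\le N$ and using $u_N=v_N$, we get
$\kappa+\qw{u_1}{v}\le\qwt(\bp)$. So $h\le\Phi(\bp)$; in particular
$h\le\ti x$ and $z\ast h\le\ti w$.

Next, apply \eqref{eq:down} to $v=u_1$, so that $v_1=u_1$. The definition of
$v_k$ gives
\begin{align*}
\qw{u_k}{v_k}+\qw{v_k}{v_{k-1}}&=\qw{u_k}{v_{k-1}}\\
&\le\qw{u_k}{u_{k-1}}+\qw{u_{k-1}}{v_{k-1}}.
\end{align*}
Summing again, we get $\qw{w}{v_N}+\zeta(u_1)\le\kappa$. By \eqref{eq:iter} and
Proposition~\ref{prop:aff}\,(2), this says that $\ti w\le z\ast h$. Hence
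$h\in\CE$, and $h$ is its least element.

(2) By (1) and Proposition~\ref{prop:ideal}, we have $h=z^{-1}\ti w$, that is,
$z=wt_{N\xi-\kappa}u_1^{-1}$. All endpoints lie in $xW_J$. So by
\eqref{eq:cover}, each atom of $\CE$ has the form
\[
h'=vt_{\nu+\kappa+\qw{u_1}{v}}=s_\beta h,\qquad
\beta:=u_1\gamma+(1-\chi(u_1\gamma))\delta>0,
\]
for an edge $u_1\edge{\gamma}v$ with $\gamma\in\Delta_J^+$. Conversely, every
such edge gives a cover $h'$ of $h$. By Proposition~\ref{prop:ideal}, we have
$h'\in\CE$ if and only if $h'\le\ti x$ and $z\beta<0$. The first condition is
the first inequality in \eqref{eq:atom}. Since $\pair{\gamma}{\xi}=0$,
\[
z\beta=w\gamma+\bigl(1-\chi(u_1\gamma)+\pair{\gamma}{\kappa}\bigr)\delta .
\]
This root is negative exactly when the coefficient of $\delta$ is less than
$1-\chi(w\gamma)$, which is the second inequality.

(3) This follows from Theorem~\ref{thm:cox} and Proposition~\ref{prop:lift}.
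The involution is $\Phi^{-1}\circ\CM\circ\Phi$.

(4) By \cite[Theorem~2.5]{T}, if $\CE_u(f,g)$ is a singleton, then $u$ is the
least element of $\{fa\mid a\le g^{-1}\}$. Since $\ti w$ and $\ti x$ do not
depend on $\eta$, the element $z_\eta$ is the same for all singleton fibers
$\{\bp\}$. Hence so is $\Phi(\bp)=z_\eta^{-1}\ti w$, which determines the
endpoint, weight, and length of $\bp$.
\end{proof}

\section{A parking problem.}
\label{sec:park}

For subsets $Y,X$ of the same finite size in a totally ordered set, write
$Y\le X$ if the inequality holds entrywise after sorting. For sequences with
distinct entries, write $y\le h$ if $\{y_1,\dots,y_j\}\le\{h_1,\dots,h_j\}$ for
all $j$. By the tableau criterion, this is the Bruhat order on permutations,
and on signed permutations in types $B$ and $C$; see
\cite[Sections~2.6 and 8.1]{BB}.

Let $\#X=\#Y=m$, and let $y$ and $g$ be orderings of $Y$ and $X$, respectively.
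With the notation \eqref{eq:mj}, we set
\begin{align*}
\bP(y,X)&:=\{\text{orderings $h$ of $X$}\mid y_j\le h_j<y_j^+\text{ for all }j\},\\
\bP_g(y,X)&:=\{h\in\bP(y,X)\mid h\le g\}.
\end{align*}
Thus $h\in\bP(y,X)$ means that if cars arrive at $h_1,h_2,\dots$, and each takes
the nearest free spot of $Y$ weakly below it, then they park at
$y_1,y_2,\dots$. The next two lemmas are variants of standard facts about
parking; see \cite{CDMY} for a related link with the Bruhat order.

\subsection{Parking and the Bruhat order.}

\begin{lem}\label{lem:park}
An ordering $h$ of $X$ lies in $\bP(y,X)$ if and only if $y$ is maximal among
the orderings of $Y$ that are $\le h$.
\end{lem}

\begin{proof}
Let $h\in\bP(y,X)$. Clearly $y\le h$. Let $y'\le h$ be an ordering of $Y$. Fix
$j$ and a threshold $a$, and let $a'$ be the least element of
$\{y_{j+1},\dots,y_m,\infty\}$ that is $\ge a$. All elements of $Y\cap[a,a')$
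occur among $y_1,\dots,y_j$. Also, if $l\le j$ and $y_l<a'$, then
$h_l<y_l^+\le a'$. Hence
\[
\#\{l\le j\mid y'_l\ge a\}\le\#(Y\cap[a,a'))+\#\{l\le j\mid h_l\ge a'\}
\le\#\{l\le j\mid y_l\ge a\}.
\]
So $y'\le y$, and $y$ is the greatest ordering of $Y$ below $h$.

Conversely, assume that $y$ is maximal. Then $Y\le X$, and we claim that all
cars can park. If $a\in X$, then $Y$ has a largest element $a'\le a$. For
$a'\le s<a$ we have
$\#Y_{\le s}=\#Y_{\le a}\ge\#X_{\le a}>\#X_{\le s}$, so
$Y\setminus\{a'\}\le X\setminus\{a\}$. The claim follows by induction. The
outcome $y'$ satisfies $h\in\bP(y',X)$. By the first part $y\le y'\le h$, and
so $y=y'$.
\end{proof}

\begin{lem}\label{lem:count}
Assume that $\bP(y,X)\ne\emptyset$, and put $m_j=m_j(y,X)$. Then
$\#\bP(y,X)=\prod_jm_j$, and the set of values of the $m_j$ is $\{1,\dots,r\}$
for some $r$.
\end{lem}

\begin{proof}
Let $I_j=[y_j,y_j^+)$. For $l<j$, we have $I_l\subset I_j$ if
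$y_l\in(y_j,y_j^+)$, and $I_l\cap I_j=\emptyset$ otherwise. Every element of
$Y\cap(y_j,y_j^+)$ is some $y_l$ with $l<j$. So, however $h_1,\dots,h_{j-1}$
have been chosen, exactly $m_j$ elements of $X\cap I_j$ are unused. This proves
the formula, and shows that the last factor is $1$.

If $m_j\ge2$, then $m_j-1$ elements of $X\cap I_j$ remain after step $j$. They
must be used later. The first $I_l$, $l>j$, that meets $I_j$ contains $I_j$, so
$m_l\ge m_j-1$. Consequently, for $1\le s\le\max_jm_j$, the last index $j$ with
$m_j\ge s$ has $m_j=s$.
\end{proof}

\subsection{Binary expansions.}

The bound $h\le g$ changes the count completely. We write $\inv(h)$ for the
number of inversions of $h$.

\begin{prop}\label{prop:binary}
Let $r\ge0$, and let $M$ be even with $2\le M\le2^{r+1}$. There exist subsets
$Y\le X$ of $\{1,\dots,2r+3\}$, orderings $y$ and $g$ of them, and $a_0\ge0$
such that
\[
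\sum_{h\in\bP_g(y,X)}q^{\inv(h)}=q^{a_0}\sum_{j=0}^{M-1}q^{b(j)}.
\]
\end{prop}

\begin{proof}
Write $M/2-1=\sum_{a=1}^rb_a2^{a-1}$ with $b_a\in\{0,1\}$. Let $r_0$ and $r_1$
be the numbers of digits $b_a$ equal to $0$ and to $1$. Our sequences have
length $r+2$, and we number their positions $-r_0,\dots,-1,0,1,\dots,r_1+1$.

Put $\pi_0:=1$. For $a=1,\dots,r$ in turn, let $\pi_a$ be the next unused term
of $-1,-2,\dots$ if $b_a=0$, and the next unused term of $2,3,\dots$ if
$b_a=1$. Set $D_a:=\{\pi_0,\dots,\pi_a\}$. Thus $D_r$ consists of all nonzero
positions; we also set $D_{r+1}:=D_r\cup\{0\}$. Let $X:=\{1,\dots,r+2\}$, and
define $y$ by
\[
y_{\pi_a}:=a\quad(1\le a\le r,\ b_a=0),\qquad y_0:=r+1,\qquad
y_j:=1-j\quad(j\ge1).
\]
Then $X\cup Y$ is an interval of $r+r_1+3\le2r+3$ integers, which may be
translated into $\{1,\dots,2r+3\}$ at the end. The sequence $y$ decreases on
the negative positions and on the nonnegative positions. So $y_j^+=r+1$ for
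$j<0$, and $y_j^+=\infty$ for $j\ge0$. Therefore $h\in\bP(y,X)$ if and only if
\begin{equation}\label{eq:box}
h_0\ge r+1,\qquad a\le h_{\pi_a}\le r\quad\text{whenever }\pi_a<0.
\end{equation}

Call an ordering $h$ of $X$ \emph{nested} if, for $1\le a\le r+1$, the position
$h^{-1}(a)$ of $a$ lies in $D_a$. To build a nested ordering, place
$1,2,\dots,r+1$ in turn. At step $a$, exactly two positions of $D_a$ are free.
Put $e_a=0$ if the left one is used, and $e_a=1$ otherwise. This identifies the
nested orderings with $\{0,1\}^{r+1}$. Let $g$ be the one with all $e_a=1$, so
that
\[
g^{-1}(\{1,\dots,a\})=D_a\setminus\{\min D_a\}\qquad(1\le a\le r+1).
\]
By the tableau criterion for the inverse permutations, every nested $h$
satisfies $h\le g$. Conversely, let $h\in\bP_g(y,X)$ and $a\le r$. The
inequality $h\le g$ gives $h^{-1}(a)\le\max D_a$. By \eqref{eq:box}, the
position $h^{-1}(a)$ is nonzero, and it lies in $D_a$ if it is negative. So $h$
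is nested. A nested ordering always satisfies the lower bounds in
\eqref{eq:box}. Hence $\bP_g(y,X)$ consists of the nested orderings for which
the position of $D_r$ left free after step $r$ is positive.

Let us follow the free position. Initially it is $\pi_0>0$. At step $a\le r$,
it is unchanged if $e_a=b_a$, and it moves to $\pi_a$ if $e_a\ne b_a$. So it
ends positive if and only if either $e_a=b_a$ for all $a\le r$, or $b_a=1$ at
the largest $a\le r$ with $e_a\ne b_a$. Equivalently,
\[
\sum_{a=1}^re_a2^{a-1}\le\sum_{a=1}^rb_a2^{a-1}=\frac M2-1.
\]
Thus $h\mapsto e_{r+1}+\sum_{a=1}^re_a2^a$ is a bijection from $\bP_g(y,X)$
onto $\{0,\dots,M-1\}$. In particular $\bP(y,X)\ne\emptyset$, so $Y\le X$.

Finally, $\inv(h)$ is the sum over $a$ of the number of positions to the left
of $h^{-1}(a)$ that are free at step $a$. The positions in $D_a$ contribute
$e_a$. The negative positions outside $D_a$ contribute a number independent of
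$h$. During the steps $a\le r$, the position $0$ contributes once for each
positive position filled, that is, $r_1$ times. So $\inv(h)-\sum_ae_a$ is
constant on $\bP_g(y,X)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:even} and \ref{thm:prod}.}
\label{sec:classical}

\subsection{Realization in the quantum Bruhat graph.}

Let $G$ be of type $B_n$, $C_n$, or $D_n$, and let
$\lambda=\vpi_i=\eps_1+\dots+\eps_i$.

\begin{prop}\label{prop:real}
Let $c<i$ be admissible, and put $k=i-c$ and $d=\eps_1+\dots+\eps_c$. Let
$Y\le X$ be $m$-element subsets of $\{1,\dots,k\}$, with orderings $y$ and $g$.
Then there exist $w,x\in W$ and a bijection $\bR\to\bP_g(y,X)$,
$\bp\mapsto h$, such that $\ell(\bp)-\inv(h)$ is constant.
\end{prop}

\begin{proof}
Note that $d\in Q^{\vee,+}$, since $c$ is even. Put $\omega:=d/2$ and
\[
(f_1,\dots,f_k):=(\eps_{c+1},\dots,\eps_{c+m},-\eps_i,-\eps_{i-1},\dots,-\eps_{c+m+1}).
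\]
The roots $\eps_a\pm\eps_b$ ($a<b\le c$) and $f_a-f_b$ ($a<b\le k$) lie in
$\Delta^+$, and they are the positive roots of a subsystem $\Delta'$ of type
$D_c\times A_{k-1}$. Let $W'=W(D_c)\times S_k$ be its Weyl group, with its own
length function and Bruhat order; here $S_k$ permutes the $f_a$. On the
positive roots of $\Delta'$ we have $\pair{\vpi_i}{\beta^\vee}\in\{0,2\}$, and
\[
W'_0:=W'\cap W_J=S_c\times S_m\times S_{k-m}
\]
is a standard parabolic subgroup of $W'$, which fixes $\omega$.

We first embed $W'$ into $\Waf$. Choose $w_\ast\in W$ with
$w_\ast\eps_a=-\eps_{c+1-a}$ for $a\le c$ and $w_\ast f_a=\eps_{c+a}$ for
$a\le k$. In type $D$ this is possible because $i<n$. If $c>0$, then $w_\ast$
sends the simple root $\gamma_0=\eps_{c-1}+\eps_c$ of $\Delta'$ to
$-\eps_1-\eps_2=-\theta$. It sends the other simple roots of $\Delta'$ to
simple roots of $\Delta$; we index them so that $w_\ast\gamma_j=\alpha_j$. The
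map $s_{\gamma_j}\mapsto s_j$ is then an isomorphism of Coxeter systems from
$W'$ onto a standard parabolic subgroup $W_K$ of $\Waf$. For $\nu\in Q^\vee$
with all $\pair{\alpha_j}{\nu}$ large, define
\[
\iota(v):=w_\ast v\,t_{\nu+\omega-v^{-1}\omega}\qquad(v\in W').
\]
We have $\pair{\gamma_j}{\omega}=\delta_{j,0}$ and
$s_0ut_\mu=s_\theta u\,t_{\mu-u^{-1}\theta^\vee}$. It follows that
$\iota(s_{\gamma_j}v)=s_j\iota(v)$ for $j\in K$. Moreover,
\[
\iota(e)^{-1}\alpha_j=\gamma_j+(\delta_{j,0}+\pair{\gamma_j}{\nu})\delta>0
\qquad(j\in K),
\]
so $\iota(e)$ is the shortest element of $W_K\iota(e)$. Therefore $\iota$ is a
poset isomorphism from $W'$ onto a convex subset of $\Waf$.

Let $\sigma,\tau\in W'$ satisfy $\sigma\omega=\omega$ and $\tau\omega=-\omega$,
and put $w=w_\ast\sigma$ and $x=w_\ast\tau$. Then $\iota(\sigma)=wt_\nu$ and
$\iota(\tau)=xt_{\nu+d}$. Consider the paths $\bp$ from $w$ with
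$\qwt(\bp)+\qw{\ed(\bp)}x\le d$. By \eqref{eq:cover},
Proposition~\ref{prop:aff}\,(2), and convexity, they correspond bijectively to
the saturated chains of $W'$ that start at $\sigma$ and end at some $v\le\tau$.
An edge labeled $\beta$ corresponds to a cover $u\lessdot us_\beta$. We have
$\ed(\bp)\in xW_J$ if and only if $v\in\tau W'_0$, and in that case
$\qwt(\bp)=\omega-v^{-1}\omega=d$. The order $\lhd$ restricts to a reflection
order of $\Delta'$. So Lemma~\ref{lem:max} gives a bijection
\begin{equation}\label{eq:finite}
\bR\cong\{v\in\tau W'_0\mid v\le\tau,\
\sigma\text{ is maximal in }\sigma W'_0\cap[e,v]\},
\end{equation}
under which $\ell(\bp)$ is the difference of the lengths of $v$ and $\sigma$ in
$W'$.

It remains to choose $\sigma$ and $\tau$. Let $\tau_1$ be the shortest element
of $W(D_c)$ with $\tau_1\omega=-\omega$, which exists because $c$ is even. Let
$\sigma_1$ be maximal in $S_c\cap[e,\tau_1]$. Let $g'$ be the increasing
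ordering of the complement of $X$. Let $y'$ be an ordering of the complement of
$Y$ that is maximal subject to
\[
Y\cup\{y'_1,\dots,y'_j\}\le X\cup\{g'_1,\dots,g'_j\}\qquad(0\le j\le k-m);
\]
the increasing ordering satisfies these inequalities, since $Y\le X$. In
one-line notation, set
\[
\sigma:=(\sigma_1,(y,y')),\qquad\tau:=(\tau_1,(g,g')).
\]
The elements $v\le\tau$ of $\tau W'_0$ are the $(\tau_1,(h,g'))$ with $h\le g$.
By the tableau criterion, $\sigma W'_0\cap[e,v]$ is a product of three posets,
one for each factor of $W'_0$. The components $\sigma_1$ and $y'$ are maximal
by construction. By Lemma~\ref{lem:park}, the condition in \eqref{eq:finite}
therefore holds exactly when $h\in\bP_g(y,X)$.
\end{proof}

\subsection{Completion of the proofs.}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
If $\bp\in\bR$, then $\pair{\vpi_i}{d}=\pair{\vpi_i}{\qwt(\bp)}$ is twice the
number of quantum edges of $\bp$. In type $C$, each label is a root
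$\beta=\eps_a+\eps_b$ with $a<b$, for which
$\ell(s_\beta)=2\pair{\rho}{\beta^\vee}-3$. Such a root cannot label a quantum
edge. This proves the first assertion.

For $M\ge2$, combine Proposition~\ref{prop:real} with
Proposition~\ref{prop:binary} for $r=\lfloor(i-c-3)/2\rfloor$. For $M=1$ and
$M=0$, apply Proposition~\ref{prop:real} to $X=Y=\{1,2\}$ and $g=(1,2)$, with
$y=(1,2)$ and $y=(2,1)$, respectively.
\end{proof}

Theorem~\ref{ithm:even} follows from Theorems~\ref{thm:main}\,(3) and
\ref{thm:even}.

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
As $\pair{\vpi_i}{d}=0$, the paths in $\bR$ have only Bruhat edges. By
Lemma~\ref{lem:max}, each endpoint $v$ satisfies
\begin{equation}\label{eq:classical}
v\in xW_J,\qquad w\text{ is maximal in }wW_J\cap[e,v].
\end{equation}
Conversely, \eqref{eq:classical} gives $\qw wv=0$, and it gives
$w=\max(wW_J,\le_v^\ast)$ by Lemma~\ref{lem:max} and
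Proposition~\ref{prop:QBG}\,(4). Since $\qw vx\le d$,
Proposition~\ref{prop:end} shows that $v$ is an endpoint.

Split a signed permutation into its head, formed by the first $i$ entries, and
its tail. By the tableau criterion, the maximality in \eqref{eq:classical} is a
condition on the head of $v$ together with a condition on its tail. The
reflections $s_\beta$ with $\pair{\vpi_i}{\beta^\vee}=2$ fix
$\eps_{i+1},\dots,\eps_n$, so every endpoint has the tail of $w$. Since
$\bR\ne\emptyset$, this tail satisfies the second condition. By
Lemma~\ref{lem:park}, the first condition says that the head lies in
$\bP(y,X)$. The product formula now follows from Lemma~\ref{lem:count}. If a
prime $p$ divides the product, then some factor is at least $p$. So each of
$1,\dots,p$ is a factor, and $p!$ divides the product.

Conversely, let $M$ be a positive integer such that $p!\mid M$ for each prime
$p\mid M$. Using the largest such prime when $M>1$, we can write
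$M=m_1\cdots m_i$ with $m_i=1$ and $m_{j-1}-m_j\in\{0,1\}$. In type $B_n$ with
$n=i+1$, take $w=(n,n-1,\dots,1)$. Let $x$ be obtained from $w$ by barring the
entries in the positions $j\in\{2,\dots,i\}$ with $m_{j-1}>m_j$. Take $d$ with
$\pair{\vpi_i}{d}=0$ and all other coefficients large.

We have $w\le x$. Both elements lie in the convex set $\{v\mid v(n)=1\}$, a
coset of $\langle s_2,\dots,s_n\rangle$. Hence every edge $u\lessdot us_\beta$
of $[w,x]$ has $\beta$ orthogonal to $\eps_n$, and so
$\pair{\vpi_i}{\beta^\vee}\in\{0,2\}$. As the head of $w$ is decreasing, it
also follows that $w$ is maximal in $wW_J\cap[e,x]$. Thus the increasing chain
from $w$ to $x$ belongs to $\bR$, and the product formula applies. Here
$y_j^+=\infty$, so $m_j(y,X)$ is one plus the number of barred entries of $x$
after position $j$. This number is $m_j$, and therefore $\#\bR=M$.
\end{proof}

\begin{thebibliography}{LNSSS2}

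\bibitem[BH]{BH}
H. Bao and X. He, Acyclic matchings on Bruhat intervals and applications to
total positivity, arXiv:2401.15933.

\bibitem[Bj]{Bj}
A. Bj\"orner, Posets, regular CW complexes and Bruhat order,
\emph{European J. Combin.} \textbf{5} (1984), 7--16.

\bibitem[BB]{BB}
A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups},
Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BM]{BM}
A. S. Buch and L. C. Mihalcea, Curve neighborhoods of Schubert varieties,
\emph{J. Differential Geom.} \textbf{99} (2015), 255--283.

\bibitem[CDMY]{CDMY}
E. Colaric, R. DeMuse, J. L. Martin, and M. Yin, Interval parking functions,
arXiv:2006.09321.

\bibitem[Dy]{Dy}
M. J. Dyer, Hecke algebras and shellings of Bruhat intervals,
\emph{Compositio Math.} \textbf{89} (1993), 91--115.

\bibitem[KS]{KS}
R. Kato and D. Sagaki, Cancellation-free version of the quantum $K$-theoretic
divisor axiom for the flag manifold in the quasi-minuscule case, preprint
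(cited here as quoted in \cite{T}).

\bibitem[KNS]{KNS}
T. Kouno, S. Naito, and D. Sagaki, Chevalley formula for anti-dominant
minuscule fundamental weights in the equivariant quantum $K$-group of partial
flag manifolds, arXiv:2003.14130.

\bibitem[LS]{LS}
T. Lam and M. Shimozono, Quantum cohomology of $G/P$ and homology of affine
Grassmannian, \emph{Acta Math.} \textbf{204} (2010), 49--90.

\bibitem[LNSSS1]{LNSSS1}
C. Lenart, S. Naito, D. Sagaki, A. Schilling, and M. Shimozono, A uniform model
for Kirillov-Reshetikhin crystals I: Lifting the parabolic quantum Bruhat
graph, \emph{Int. Math. Res. Not.} (2015), 1848--1901.

\bibitem[LNSSS2]{LNSSS2}
C. Lenart, S. Naito, D. Sagaki, A. Schilling, and M. Shimozono, A uniform model
for Kirillov-Reshetikhin crystals II: Alcove model, path model, and $P=X$,
\emph{Int. Math. Res. Not.} (2017), 4259--4319.

\bibitem[LNSX]{LNSX}
C. Lenart, S. Naito, D. Sagaki, and W. Xu, Quantum $K$-theoretic divisor axiom
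for flag manifolds, with an appendix by L. C. Mihalcea and W. Xu,
arXiv:2505.16150.

\bibitem[NOS]{NOS}
S. Naito, D. Orr, and D. Sagaki, Chevalley formula for anti-dominant weights in
the equivariant $K$-theory of semi-infinite flag manifolds, arXiv:1808.01468.

\bibitem[RW]{RW}
K. Rietsch and L. Williams, Discrete Morse theory for totally non-negative flag
varieties, arXiv:0810.4314.

\bibitem[Sch]{Sch}
F. Schremmer, Affine Bruhat order and Demazure products, arXiv:2205.02633.

\bibitem[T]{T}
M. Takahashi, Proof of a cardinality conjecture for the correction terms in the
quantum $K$-theoretic divisor axiom, arXiv:2611.33597.

\end{thebibliography}

\end{document}
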